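\documentclass{amsart}

\usepackage{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{teo}[prop]{Theorem}
\newtheorem*{main}{Main Theorem}
\newtheorem{lm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{oss}[prop]{Remark}
\newtheorem*{open}{Open problem}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}^N_+}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\Wz}{\widetilde{W}^{s,p}_0}
\newcommand{\eps}{\varepsilon}

\title[The fractional Hardy constant beyond convex sets]{The sharp fractional Hardy constant\\ beyond convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We investigate the sharp constant in the fractional $(s,p)$-Hardy inequality without assuming convexity. For $sp>1$ and an {\it arbitrary} open set, we consider its ratio to the half-space constant. We bound this ratio from above by the same ratio for the classical Hardy inequality with exponent $sp$, and from below by an explicit potential of the complement. Both bounds are optimal.
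\par
We deduce that for $sp>2-1/(2N-2)$ no bounded open set has a larger constant than the half-space, however irregular its boundary may be. The von Koch snowflake shows that this can fail for $sp=1$.
\par
Finally, for all $0<s<1$ and $1<p<\infty$, we prove that on a bounded $C^{1,\gamma}$ set the constant is attained if and only if it is smaller than that of the half-space. We also find the exact boundary behaviour of the extremal.
\end{abstract}

\maketitle

\begin{center}
\begin{minipage}{11cm}
\small
\tableofcontents
\end{minipage}
\end{center}

\section{Introduction}

\subsection{Background}
Let $\Omega\subsetneq\R^N$ be a non-empty open set and let $d_\Omega$ be the distance from its boundary. For $1<q<\infty$, the classical Hardy constant of $\Omega$ is
\[
\h_q(\Omega)=\inf_{v\in C^\infty_0(\Omega)}\left\{\int_\Omega|\nabla v|^q\,dx\,:\,\int_\Omega\frac{|v|^q}{d_\Omega^q}\,dx=1\right\}.
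\]
Much of its theory is organized around the value taken on the half-space $\HH=\{x_N>0\}$, namely
\[
\h_q(\HH)=\left(\frac{q-1}{q}\right)^q.
\]
All convex sets share this value, see \cite{MMP}. The same number is an upper bound whenever the boundary is smooth near one point, and the question of removing the smoothness assumption goes back to Davies \cite{Da1}. It is also the threshold for the existence of extremals: on a smooth bounded set, $\h_q(\Omega)$ is attained exactly when $\h_q(\Omega)<\h_q(\HH)$. This {\it gap phenomenon} is due to Marcus, Mizel and Pinchover \cite{MMP} and to Marcus and Shafrir \cite{MS}. It was extended to $C^{1,\gamma}$ sets by Lamberti and Pinchover \cite{LP}.

\subsection{Goal of the paper}
We are interested in the nonlocal counterpart of this picture. For $0<s<1$ and $1<p<\infty$, set
\[
[u]^p_{s,p}=\iint_{\R^N\times\R^N}\frac{|u(x)-u(y)|^p}{|x-y|^{N+sp}}\,dx\,dy,\qquad
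\h_{s,p}(\Omega)=\inf_{u\in C^\infty_0(\Omega)}\left\{[u]^p_{s,p}\,:\,\int_\Omega\frac{|u|^p}{d_\Omega^{sp}}\,dx=1\right\}.
\]
By the works of Bogdan and Dyda \cite{BD}, Frank and Seiringer \cite{FS} and Bianchi, Brasco and Zagati \cite{BBZ}, one has
\begin{equation}\label{half}
\h_{s,p}(\HH)=C_{N,sp}\,\Lambda_{s,p},
\end{equation}
where
\[
\Lambda_{s,p}=2\int_0^1\frac{\big|1-t^{\frac{sp-1}{p}}\big|^p}{(1-t)^{1+sp}}\,dt+\frac{2}{sp},\qquad C_{N,q}=\int_{\mathbb{S}^{N-1}}(\omega_N)_+^q\,d\mathcal{H}^{N-1}(\omega).
\]
The main result of \cite{BBZ}, which follows \cite{BC,FMT}, states that every convex set has the constant \eqref{half} if $sp\ge1$ or $p=2$, and that the constant is then not attained. Bianchi, Stefani and Zagati \cite{BSZ} showed that bounded convex sets have a smaller constant for suitable $s$ and $p$ close to $1$. For general open sets, Cinti and Prinari \cite{CP} proved that the punctured space has the smallest constant when $sp>N$.

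Three basic questions remain. How is $\h_{s,p}(\Omega)$ related to the classical constant and to the geometry of a general $\Omega$? Is the half-space the best possible case? When is there an extremal? These are the subject of the present paper.

\begin{oss}[The regional problem]
There is a parallel theory in which the double integral is restricted to $\Omega\times\Omega$. For $sp>1$, Loss and Sloane \cite{LS} obtained regional inequalities on general open sets, with weights built from directional distances, which are sharp on convex sets. Recently, Dieb and Temgoua \cite{DT} studied the gap phenomenon for the regional problem, for $p=2$, $s>1/2$ and $C^{1,1}$ sets. We are not aware of an attainment criterion for $\h_{s,p}$, even when $p=2$.
\end{oss}

\subsection{Main results}
We need two more pieces of notation. For $q>0$ we put
\[
\kappa_{q,\Omega}(x)=\int_{\R^N\setminus\Omega}\frac{dy}{|x-y|^{N+q}},\qquad
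\kk_q(\Omega)=\frac{q}{C_{N,q}}\,\inf_{x\in\Omega}\Big(d_\Omega(x)^q\,\kappa_{q,\Omega}(x)\Big).
\]
The normalization is such that $\kk_q(\HH)=1$. With $J_p(t)=|t|^{p-2}t$, we also set
\begin{equation}\label{lambda}
\lambda(\beta)=C_{N,sp}\left[2\int_0^1\frac{J_p(1-t^\beta)\,\big(1-t^{sp-1-\beta(p-1)}\big)}{(1-t)^{1+sp}}\,dt+\frac{2}{sp}\right].
\end{equation}
As $\beta$ goes from $(sp-1)/p$ to $s$, this function decreases continuously from $\h_{s,p}(\HH)$ to $0$, see \cite[Proposition 4.4]{BBZ}.

\begin{main}
Let $0<s<1$, $1<p<\infty$ and let $\Omega\subsetneq\R^N$ be a non-empty open set.
\begin{enumerate}
\item If $sp>1$, then
\[
\kk_{sp}(\Omega)\ \le\ \frac{\h_{s,p}(\Omega)}{\h_{s,p}(\HH)}\ \le\ \frac{\h_{sp}(\Omega)}{\h_{sp}(\HH)}.
\]
As $s\to0$ with $sp$ fixed, the middle term converges to the left-hand side.
\vskip.2cm
\item If $N\ge2$, $\Omega$ is bounded and
\[
sp>2-\frac{1}{2\,(N-1)},
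\]
then $\h_{s,p}(\Omega)\le\h_{s,p}(\HH)$.
\vskip.2cm
\item If $\Omega$ is bounded and of class $C^{1,\gamma}$ for some $\gamma>0$, then, with no restriction on $sp$,
\[
\h_{s,p}(\Omega)\ \mbox{ is attained}\qquad\Longleftrightarrow\qquad\h_{s,p}(\Omega)<\h_{s,p}(\HH).
\]
In this case the positive extremal is comparable to $d_\Omega^{\beta}$, where $\beta$ is the unique exponent in $((sp-1)/p,s)$ such that $\lambda(\beta)=\h_{s,p}(\Omega)$.
\end{enumerate}
\end{main}

The three points are Theorems \ref{teo:comparison}, \ref{teo:max} and \ref{teo:gap}. Point (1) comes from two inequalities with sharp constants, both valid for $sp>1$ (Theorem \ref{teo:two}):
\begin{equation}\label{lower}
sp\,\Lambda_{s,p}\int_\Omega|u|^p\,\kappa_{sp,\Omega}\,dx\le[u]^p_{s,p},\qquad\mbox{ for every }u\in C^\infty_0(\Omega),
\end{equation}
and
\begin{equation}\label{upper}
\big[\,|v|^s\big]^p_{s,p}\le\frac{\h_{s,p}(\HH)}{\h_{sp}(\HH)}\int_{\R^N}|\nabla v|^{sp}\,dx,\qquad\mbox{ for every }v\in C^\infty_0(\R^N).
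\end{equation}
For $p=2$, one can also deduce \eqref{lower} from the one-dimensional inequality of \cite{LS}. That $v\mapsto|v|^s$ maps $W^{1,sp}$ into $W^{s,p}$ is a theorem of Mironescu \cite{Mi}. What is new in \eqref{upper} is the optimal constant, and our applications depend on its exact value.

Let us list some consequences.
\begin{itemize}
\item Fix $q>1$. The inequality $\h_{s,p}(\Omega)\ge\h_{s,p}(\HH)$ holds for all pairs with $sp=q$ {\it if and only if} $\kk_q(\Omega)\ge1$. This identifies the condition which replaces convexity in the result of \cite{BBZ}.
\vskip.2cm
\item A gap for the classical constant forces a gap for the fractional ones. Thus, on a bounded $C^{1,\gamma}$ set, if $\h_q(\Omega)$ is attained then $\h_{s,p}(\Omega)$ is attained whenever $sp=q$.
\vskip.2cm
\item By point (3) and \cite[Corollary 1.3]{BSZ}, every bounded convex $C^{1,\gamma}$ set carries an extremal for suitable $s$ and $p$ close to $1$. This never happens for the classical inequality.
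\vskip.2cm
\item Point (2) covers every $N\ge2$ when $sp\ge2$. For the fractional Laplacian in the plane, it covers $s>3/4$.
\end{itemize}
Some restriction on the parameters is necessary in point (2). In Appendix \ref{app} we show that the constant $\h_{1/p,p}$ of the von Koch snowflake diverges as $p\to1$, while that of the half-plane equals $4$. We do not claim that our range is optimal, and the following question is not settled here.

\begin{open}
Let $p=2$. Is it true that $\h_{s,2}(\Omega)\le\h_{s,2}(\HH)$ for every $0<s<1$ and every bounded open set $\Omega$?
\end{open}

\subsection{Technical aspects of the proofs}
The proof of point (1) uses no supersolutions. We write the seminorm as an average of the interactions between pairs of level sets. We then prove two estimates for these interactions, both of which are identities for affine functions. The first one is a law of resistances in series. The second one counts crossings along lines, and uses the reduction to one dimension of \cite{LS}. Interactions of level sets also play a role in the study of nonlocal approximations of Sobolev norms, see \cite{BN,AGMP}.

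By point (1), point (2) reduces to a statement about the local constant $\h_q$. We know no published proof of this statement, so we give one. For $q\ge2$ it follows the boundary decay method of Davies \cite{Da2}, with a variant of an inequality of Burkholder \cite{Bu}. To reach $p=2$ we must go below $q=2$. There we use trial functions built from the Green function of the Laplacian, and the Stein--Weiss subharmonicity theorem.

Point (3) follows the general plan of \cite{MS,LP}. However, the barriers used there are sums of two powers of the distance, which are hard to handle for a nonlinear nonlocal operator. We use pure powers only. We compare with a sequence of them, in thinner and thinner boundary layers, and show that the total loss is finite.

\subsection{Plan of the paper}
Section \ref{sec:2} contains the setting and two pointwise inequalities. Point (1) is proved in Section \ref{sec:3} and point (2) in Section \ref{sec:4}. In Section \ref{sec:5} we construct barriers, which are used in Section \ref{sec:6} to prove point (3). Appendix \ref{app} treats the snowflake.

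\section{Preliminaries}\label{sec:2}

\subsection{Notation}
We write $d=d_\Omega$ and $\Omega_r=\{x\in\Omega:d(x)<r\}$. Recall that $|\nabla d|=1$ almost everywhere in $\Omega$. When $s$ and $p$ are given, we put
\[
q=sp,\qquad\beta_0=\frac{q-1}{p},\qquad K(x,y)=|x-y|^{-N-q}.
\]
By computing $\kappa_{q,\HH}$ in polar and in Cartesian coordinates, we get
\begin{equation}\label{plane}
\kappa_{q,\HH}(x)=\frac{C_{N,q}}{q}\,x_N^{-q},\qquad\int_{\R^{N-1}}\frac{dy'}{(t^2+|y'|^2)^{\frac{N+q}{2}}}=\frac{C_{N,q}}{|t|^{1+q}}.
\end{equation}
If $\Omega$ is bounded, we fix cut-off functions $\chi_t\in C^\infty_0(\Omega)$ such that
\[
0\le\chi_t\le1,\quad\chi_t=0\mbox{ in }\Omega_{t/4},\quad\chi_t=1\mbox{ in }\Omega\setminus\Omega_t,\quad t\,|\nabla\chi_t|+t^2\,|D^2\chi_t|\le C.
\]

\subsection{Functional analytic setting}
We denote by $\Wz(\Omega)$ the closure of $C^\infty_0(\Omega)$ in $W^{s,p}(\R^N)$. It contains every function of $W^{s,p}(\R^N)$ with compact support in $\Omega$. If $\Omega$ is a bounded Lipschitz set, it consists of all functions of $W^{s,p}(\R^N)$ vanishing almost everywhere outside $\Omega$, see \cite[Theorem 6]{FSV}. By Fatou's Lemma, the Hardy inequalities extend to $\Wz(\Omega)$ and $W^{1,q}_0(\Omega)$. We say that $\h_{s,p}(\Omega)$ is {\it attained} if it has a minimizer in $\Wz(\Omega)$. The Euler--Lagrange equation has the form
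\begin{equation}\label{eq}
(-\Delta_p)^su=\mu\,\frac{u^{p-1}}{d^q}.
\end{equation}

\begin{defi}
Let $D\subset\Omega$ be open. Let $u\in W^{s,p}_{\rm loc}(D)$ be non-negative on $\R^N$, with $u^{p-1}(1+|x|)^{-N-q}\in L^1(\R^N)$. We say that $u$ is a {\it supersolution} of \eqref{eq} in $D$ if
\[
\iint_{\R^N\times\R^N}J_p(u(x)-u(y))\,(\varphi(x)-\varphi(y))\,K\,dx\,dy\ge\mu\int_D\frac{u^{p-1}}{d^q}\,\varphi\,dx
\]
for all non-negative $\varphi\in W^{s,p}(\R^N)$ with compact support in $D$. For {\it subsolutions} the inequality is reversed.
\end{defi}

By mollification, it is enough to test with $\varphi\in C^\infty_0(D)$. Below we will also allow $\mu$ to be a bounded function of $x$.

\subsection{Pointwise inequalities}
Let $v,\psi\ge0$, with $\psi=0$ where $v=0$. We set
\[
\mathcal{R}_v\psi(x,y)=J_p(v(x)-v(y))\left(\frac{\psi(x)^p}{v(x)^{p-1}}-\frac{\psi(y)^p}{v(y)^{p-1}}\right),
\]
where the quotients are understood to be $0$ where $v=0$. The discrete Picone inequality \cite[Lemma 2.4]{BBZ} reads
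\begin{equation}\label{picone}
\mathcal{R}_v\psi(x,y)\le|\psi(x)-\psi(y)|^p.
\end{equation}

\begin{lm}\label{lm:mono}
Let $v,w$ be positive at $x$ and $y$, and let $\psi=(w-v)_+$. Then
\[
\mathcal{R}_v\psi(x,y)\le\mathcal{R}_w\psi(x,y),
\]
with strict inequality if $\psi(x)>0=\psi(y)$.
\end{lm}
\begin{proof}
By symmetry we may assume that $w(x)/v(x)\ge w(y)/v(y)$. We may also assume $\psi(x)>0$, since otherwise both sides vanish. As $\psi/w=(1-v/w)_+$, we have
\[
A:=\frac{\psi(y)}{\psi(x)}\le\tau:=\frac{w(y)}{w(x)}\le\sigma:=\frac{v(y)}{v(x)},
\]
and $\tau<\sigma$ if $\psi(y)=0$. Put $g(t)=J_p(1-t)(1-A^p\,t^{1-p})$. Then $\mathcal{R}_w\psi=\psi(x)^pg(\tau)$ and $\mathcal{R}_v\psi=\psi(x)^pg(\sigma)$. For $t>A$, $t\ne1$, we have
\[
g'(t)=(p-1)\,|1-t|^{p-2}\big((A/t)^p-1\big)<0,
\]
and the claim follows.
\end{proof}

In the next lemma, the case of parallel vectors with $0\le z\le1$ is Burkholder's inequality \cite{Bu}.

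\begin{lm}\label{lm:burk}
Let $q\ge2$ and $c_q=q\,(1-1/q)^{q-1}$. For all $\xi,\zeta\in\R^N$,
\[
|\xi-\zeta|^q\le(q-1)^q\,|\zeta|^q+c_q\,|\xi|^{q-2}\langle\xi,\xi-q\,\zeta\rangle.
\]
\end{lm}
\begin{proof}
This is an identity for $q=2$ and is obvious for $\xi=0$. So let $q>2$ and $|\xi|=1$. For fixed $|\zeta|$, the left-hand side is a convex function of $\langle\xi,\zeta\rangle$ and the right-hand side is affine. Hence we may take $\zeta=z\,\xi$, and we have to show that
\[
h(z):=|1-z|^q-(q-1)^q|z|^q\le c_q\,(1-qz),\qquad\mbox{ for }z\in\R.
\]
The right-hand side is the tangent line to $h$ at $z=1/q$. For $z>0$, the sign of $h''$ is that of $|1-z|/z-(q-1)^{q/(q-2)}$. Thus $h$ is convex on $[0,z_0]$ and concave on $[z_0,\infty)$, for some $z_0<1/q$. Since $h(0)=1\le c_q$ by Bernoulli's inequality, the claim holds for $z\ge0$.

For $z=-y<0$, the case just proved gives
\[
h(-y)=(1+2y)^q\,h\Big(\frac{y}{1+2y}\Big)\le c_q\,(1+2y)^{q-1}\,(1-(q-2)y).
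\]
It remains to see that $(1+2y)^{q-1}(1-(q-2)y)\le1+qy$ when $(q-2)y<1$. There is equality at $y=0$. The logarithmic derivatives satisfy
\[
\frac{2(q-1)}{1+2y}-\frac{q-2}{1-(q-2)y}\le\frac{q}{1+qy},
\]
by convexity of $t\mapsto1/t$. This ends the proof.
\end{proof}

\section{The fractional Hardy constant of an arbitrary open set}\label{sec:3}

In this section $q=sp>1$, so that $\beta_0>0$.

\subsection{Interaction of level sets}
Let $f\ge0$ be continuous and compactly supported in $\R^N$. For $0\le a<b$ we define
\[
\mathcal{L}(a,b)=\int_{\{f\le a\}}\int_{\{f\ge b\}}K(x,y)\,dy\,dx.
\]

\begin{lm}[Three levels]\label{lm:series}
For $0\le a<b<c$ and $0<\theta<1$, we have
\[
\mathcal{L}(a,c)\le\theta^q\,\mathcal{L}(a,b)+(1-\theta)^q\,\mathcal{L}(b,c).
\]
\end{lm}
\begin{proof}
Given $x,y$ with $f(x)\le a$ and $f(y)\ge c$, let $z=x+\theta\,(y-x)$. For fixed $x$ we have $K(x,y)\,dy=\theta^qK(x,z)\,dz$. So the pairs with $f(z)\ge b$ contribute at most $\theta^q\mathcal{L}(a,b)$. For fixed $y$ we have $K(x,y)\,dx=(1-\theta)^qK(z,y)\,dz$. So the remaining pairs contribute at most $(1-\theta)^q\mathcal{L}(b,c)$.
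\end{proof}

\begin{lm}[Crossings]\label{lm:cross}
If in addition $f\in C^1(\R^N)$, then for $0<a<b$
\[
\mathcal{L}(a,b)\le\frac{C_{N,q}}{q\,(q-1)}\,\frac{1}{(b-a)^q}\int_{\{a<f<b\}}|\nabla f|^q\,dx.
\]
\end{lm}
\begin{proof}
For $\omega\in\mathbb{S}^{N-1}$ and $h\in\omega^\perp$, let $g(t)=f(h+t\,\omega)$ and
\[
\mathcal{L}_{\omega,h}=\iint_{\{t<\tau,\ g(t)\le a,\ g(\tau)\ge b\}}\frac{dt\,d\tau}{(\tau-t)^{1+q}}.
\]
By polar coordinates and Fubini's Theorem, $\mathcal{L}(a,b)$ is the integral of $\mathcal{L}_{\omega,h}$ with respect to $h$ and $\omega$.

Let $(t_i,\tau_i)$ be the connected components of $\{a<g<b\}$ such that $g(t_i)=a$ and $g(\tau_i)=b$. Every pair $(t,\tau)$ in the above integral satisfies $t\le t_i<\tau_i\le\tau$ for some $i$. Therefore
\[
\mathcal{L}_{\omega,h}\le\sum_i\int_{-\infty}^{t_i}\int_{\tau_i}^{\infty}\frac{d\tau\,dt}{(\tau-t)^{1+q}}=\sum_i\frac{(\tau_i-t_i)^{1-q}}{q\,(q-1)}.
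\]
H\"older's inequality gives
\[
(b-a)^q\le(\tau_i-t_i)^{q-1}\int_{t_i}^{\tau_i}(g')_+^q\,dt.
\]
Hence
\[
\mathcal{L}_{\omega,h}\le\frac{(b-a)^{-q}}{q\,(q-1)}\int_{\{a<g<b\}}(g')_+^q\,dt.
\]
We integrate in $h$ and $\omega$, and use that $\int_{\mathbb{S}^{N-1}}\langle\xi,\omega\rangle_+^q\,d\mathcal{H}^{N-1}=C_{N,q}|\xi|^q$.
\end{proof}

We now average the interactions over all pairs of levels with a given ratio. For $0\le\tau<1$, let
\[
\Phi(\tau)=q\,(q-1)\,(1-\tau)^{q-1}\int_0^\infty\mathcal{L}(\tau\,t,t)\,t^{q-2}\,dt.
\]

\begin{lm}\label{lm:repr}
There is a positive function $\nu$ on $(0,1)$, depending only on $s$ and $p$, such that
\[
\big[f^{\beta_0}\big]^p_{s,p}=\int_0^1\Phi(\tau)\,\nu(\tau)\,d\tau\qquad\mbox{ and }\qquad\int_0^1\nu(\tau)\,d\tau=\Lambda_{s,p}.
\]
\end{lm}
\begin{proof}
For $0<a<b$, let
\[
m(a,b)=p\,(p-1)\,\beta_0^2\,(b^{\beta_0}-a^{\beta_0})^{p-2}\,(a\,b)^{\beta_0-1}.
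\]
This function is positive and homogeneous of degree $q-3$. For $0\le A<B$ we have
\[
(B^{\beta_0}-A^{\beta_0})^p=\iint_{\{A\le a<b\le B\}}m(a,b)\,da\,db.
\]
By Tonelli's Theorem and the change of variables $(a,b)=(\tau t,t)$,
\[
\big[f^{\beta_0}\big]^p_{s,p}=2\iint_{\{0<a<b\}}m(a,b)\,\mathcal{L}(a,b)\,da\,db=\int_0^1\Phi\,\nu\,d\tau,\qquad\nu(\tau)=\frac{2\,m(\tau,1)}{q\,(q-1)}\,(1-\tau)^{1-q}.
\]
To compute the integral of $\nu$, set $g(\tau)=(1-\tau^{\beta_0})^p$ and
\[
k(\tau)=(q-1)\,(1-\tau^{\beta_0})^{p-1}=(q-1)\,g(\tau)-\tau\,g'(\tau).
\]
Then $m(\tau,1)=-k'(\tau)$. We integrate by parts twice. The boundary terms at $\tau=1$ vanish because $p>q$, and we obtain
\[
\int_0^1\frac{m(\tau,1)}{(1-\tau)^{q-1}}\,d\tau=(q-1)\left[1+\int_0^1\frac{k(\tau)}{(1-\tau)^q}\,d\tau\right]=(q-1)\left[1+q\int_0^1\frac{g(\tau)}{(1-\tau)^{1+q}}\,d\tau\right].
\]
Multiplying by $2/(q(q-1))$, we find $\Lambda_{s,p}$.
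\end{proof}

\subsection{Two sharp inequalities}

\begin{teo}\label{teo:two}
Let $0<s<1$ and $1<p<\infty$ with $sp>1$. Then \eqref{lower} holds for every open set $\Omega\subsetneq\R^N$, and \eqref{upper} holds. Neither constant can be improved.
\end{teo}
\begin{proof}
{\it Proof of \eqref{lower}.} We take $f=|u|^{1/\beta_0}$. By Tonelli's Theorem,
\[
\Phi(0)=q\int_{\R^N}\int_{\{u=0\}}|u(x)|^p\,K(x,y)\,dy\,dx.
\]
Consequently
\[
q\int_\Omega|u|^p\,\kappa_{q,\Omega}\,dx\le\Phi(0)\le\frac q2\,[u]^p_{s,p}<\infty.
\]
For $0<\tau<1$, Lemma \ref{lm:series} with $\theta=\tau$ gives
\[
\mathcal{L}(0,t)\le\tau^q\,\mathcal{L}(0,\tau t)+(1-\tau)^q\,\mathcal{L}(\tau t,t).
\]
We multiply by $q(q-1)\,t^{q-2}$ and integrate in $t$. The result is
\[
\Phi(0)\le\tau\,\Phi(0)+(1-\tau)\,\Phi(\tau),
\]
that is, $\Phi(\tau)\ge\Phi(0)$. By Lemma \ref{lm:repr}, we conclude that $[u]^p_{s,p}\ge\big[|u|\big]^p_{s,p}\ge\Lambda_{s,p}\,\Phi(0)$.
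\vskip.2cm\noindent
{\it Proof of \eqref{upper}.} We take $f=|v|^{q/(q-1)}$, which is of class $C^1$ and satisfies $f^{\beta_0}=|v|^s$. By Lemma \ref{lm:cross}, for $0<\tau<1$,
\[
\Phi(\tau)\le\frac{C_{N,q}}{1-\tau}\int_{\{f>0\}}|\nabla f|^q\left(\int_{f}^{f/\tau}\frac{dt}{t^2}\right)dx=C_{N,q}\int_{\{f>0\}}\frac{|\nabla f|^q}{f}\,dx=C_{N,q}\left(\frac{q}{q-1}\right)^q\int_{\R^N}|\nabla v|^q\,dx.
\]
Now \eqref{upper} follows from Lemma \ref{lm:repr} and \eqref{half}.
\vskip.2cm\noindent
{\it Sharpness.} For $\Omega=\HH$, a larger constant in \eqref{lower} would contradict \eqref{half}, by \eqref{plane}. Next, suppose that \eqref{upper} holds with a constant $C$. For $v\in C^\infty_0(\Omega)$ we then have $|v|^s\in\Wz(\Omega)$, and so
\begin{equation}\label{transfer}
\h_{s,p}(\Omega)\int_\Omega\frac{|v|^q}{d^q}\,dx\le\big[|v|^s\big]^p_{s,p}\le C\int_\Omega|\nabla v|^q\,dx.
\end{equation}
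Choosing $\Omega=\HH$, we get $C\ge\h_{s,p}(\HH)/\h_q(\HH)$.
\end{proof}

\subsection{Comparison of the Hardy constants}

\begin{teo}\label{teo:comparison}
Let $q>1$ and let $\Omega\subsetneq\R^N$ be open. For every $p>q$,
\[
\kk_q(\Omega)\le\frac{\h_{q/p,p}(\Omega)}{\h_{q/p,p}(\HH)}\le\frac{\h_q(\Omega)}{\h_q(\HH)}.
\]
Moreover, the middle term converges to $\kk_q(\Omega)$ as $p\to\infty$.
\end{teo}
\begin{proof}
The two bounds follow from \eqref{lower} and \eqref{transfer}. For the limit, take a non-trivial $v\in C^\infty_0(\Omega)$ with $v\ge0$. As $p\to\infty$, the quantity $|v(x)^{q/p}-v(y)^{q/p}|^p$ decreases to $v(x)^q+v(y)^q$ if $v(x)\,v(y)=0$, and to $0$ otherwise. It is integrable against $K$, by \eqref{upper}. Hence
\[
\lim_{p\to\infty}\big[v^{q/p}\big]^p_{q/p,p}=2\int_{\{v>0\}}v^q\,\kappa_{q,\{v>0\}}\,dx<\infty.
\]
Since $\Lambda_{q/p,p}\ge2/q$, we get
\[
\limsup_{p\to\infty}\frac{\h_{q/p,p}(\Omega)}{\h_{q/p,p}(\HH)}\le\frac{q}{C_{N,q}}\,\frac{\int_{\{v>0\}}v^q\,\kappa_{q,\{v>0\}}\,dx}{\int_\Omega v^q\,d^{-q}\,dx}.
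\]
We choose $v=v_0+\eps\,v_1$ with $v_0,v_1\ge0$ in $C^\infty_0(\Omega)$, where $\{v_1>0\}$ is a given open set $\Omega'\Subset\Omega$ containing the support of $v_0$. We let $\eps\to0$, then let $\Omega'$ increase to $\Omega$, and finally concentrate $v_0$ at an arbitrary point of $\Omega$. This bounds the $\limsup$ by $\kk_q(\Omega)$.
\end{proof}

\begin{oss}
A convex set satisfies $\kk_q(\Omega)\ge1$, as one sees by comparison with a supporting half-space. The converse is false. For a ball $B$, the same comparison gives $\kappa_{q,B}\ge C_{N,q}\,d_B^{-q}/q+c$ with $c>0$. Thus the condition survives the addition of a second ball, far enough from the first.
\end{oss}

\section{The half-space as a maximizer among bounded sets}\label{sec:4}

\begin{teo}\label{teo:max}
Let $N\ge2$, $0<s<1$ and $1<p<\infty$, with $sp>2-1/(2N-2)$. Then every bounded open set $\Omega\subset\R^N$ satisfies
\[
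\h_{s,p}(\Omega)\le\h_{s,p}(\HH).
\]
\end{teo}

By Theorem \ref{teo:comparison}, it suffices to show that
\begin{equation}\label{local}
\h_q(\Omega)\le\left(\frac{q-1}{q}\right)^q,\qquad\mbox{ for }q>2-\frac{1}{2(N-1)}.
\end{equation}
Passing to a connected component does not change $d$ and does not decrease $\h_q$. So we assume that $\Omega$ is connected and that $0\in\Omega\subset B_R(0)$. We may also assume that $\h_q(\Omega)>0$.

\subsection{The case $q\ge2$}
\begin{proof}[Proof of \eqref{local} for $q\ge2$]
Let $u\ge0$ be the minimizer in $W^{1,q}_0(\Omega)$ of
\[
\mathcal{F}(w)=\frac1q\int_\Omega|\nabla w|^q\,dx-\int_\Omega w\,dx.
\]
Then $-\Delta_qu=1$ and $T:=\int u\,dx=\int|\nabla u|^q\,dx>0$. By the Hardy and H\"older inequalities, $u/d\in L^1(\Omega)$.

Let $g=\max\{d,\eps\}^{-1/q}$, so that $|\nabla g|\le g/(q\,d)$. We use Lemma \ref{lm:burk} with $\xi=g\nabla u$ and $\zeta=-u\nabla g$. For this choice
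\[
|\xi|^{q-2}\langle\xi,\xi-q\zeta\rangle=|\nabla u|^{q-2}\langle\nabla u,\nabla(u\,g^q)\rangle.
\]
The equation for $u$ then gives
\[
\h_q(\Omega)\int_\Omega\frac{(ug)^q}{d^q}\,dx\le\int_\Omega|\nabla(ug)|^q\,dx\le\left(\frac{q-1}{q}\right)^q\int_\Omega\frac{(ug)^q}{d^q}\,dx+c_q\int_\Omega\frac ud\,dx.
\]
Suppose that \eqref{local} fails. Then all these integrals are bounded uniformly in $\eps$, and therefore
\[
\int_\Omega\left(u+\frac{u^q}{d^q}+|\nabla u|^q\right)\frac{dx}{d}<\infty.
\]
It follows that, as $t\to0$,
\[
\int_\Omega u\,\chi_t\,dx=T+o(t),\qquad\int_\Omega|\nabla(u\,\chi_t)|^q\,dx=T+o(t).
\]
Let $\sigma=1+t/(8R)$. The function $w(x)=(u\chi_t)(x/\sigma)$ still has compact support in $\Omega$, and
\[
\mathcal{F}(w)=\frac{\sigma^{N-q}}{q}\,T-\sigma^N\,T+o(t)=\mathcal{F}(u)-\left(N+1-\frac Nq\right)\frac{T}{8R}\,t+o(t).
\]
For small $t$, this contradicts the minimality of $u$.
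\end{proof}

\subsection{The case $q<2$}
We set
\[
\alpha=2q-3\in\left(\frac{N-2}{N-1},1\right),\qquad a=1+\alpha.
\]
Let $\Gamma$ be the Green function of $\Omega$ for the Laplacian, with pole at $0$. We normalize it so that $\Gamma=|x|^{2-N}-H$ if $N\ge3$ and $\Gamma=-\log|x|-H$ if $N=2$, with $H$ harmonic in $\Omega$.

Let $G\in W^{1,2}_0(\Omega)$ solve $-\Delta G=\phi$, where $\phi\ge0$ is smooth, radial and supported in a ball $B_r(0)\Subset\Omega$. We choose the integral of $\phi$ so that $G=\Gamma$ outside $B_r(0)$, which is possible by the mean value property. The function $G$ is smooth, positive and bounded. By the gradient estimate for positive harmonic functions, the vector field
\[
Y=d\,\frac{\nabla G}{G}
\]
is bounded in $\Omega$.

\begin{lm}\label{lm:green}
We have
\[
\int_\Omega G^{a-2}\,|\nabla G|^2\,dx<\infty,\qquad\int_\Omega\frac{G^a}{d^q}\,dx<\infty,\qquad\int_\Omega\frac{G^a}{d^{2+\alpha}}\,dx=\infty.
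\]
\end{lm}
\begin{proof}
Testing the equation with $(G+\eps)^\alpha-\eps^\alpha$ gives the first claim, and shows that $G^{a/2}\in W^{1,2}_0(\Omega)$. Since $q<2$ and both $G$ and $\Omega$ are bounded, we get $G^{a/q}\in W^{1,q}_0(\Omega)$. Hardy's inequality yields the second claim.

For the third one, consider
\[
S(x)=\left|(N-2)\,\Gamma(x)\,\frac{x}{|x|}+|x|\,\nabla\Gamma(x)\right|^\alpha.
\]
We claim that $S$ extends to a continuous subharmonic function on $\Omega$, with $S(0)>0$. If $N=2$, then $S^{1/\alpha}$ is the modulus of a holomorphic function, and equals $1$ at the origin.

Let $N\ge3$. Replacing $\Gamma$ by $H$ does not change $S$, so $S$ is continuous and $S(0)=((N-2)H(0))^\alpha$. This is positive by the maximum principle. Let $U$ be the Kelvin transform of $H$ and let $\alpha_N=(N-2)/(N-1)$. A direct computation gives
\[
S(x)^{\alpha_N/\alpha}=|x|^{2-N}\,\big|\nabla U(x/|x|^2)\big|^{\alpha_N}.
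\]
By the Stein--Weiss theorem \cite[Chapter VII, Section 3]{St}, the power $\alpha_N$ of the modulus of the gradient of a harmonic function is subharmonic. The Kelvin transform preserves subharmonicity, and the origin is a removable singularity. Since $\alpha>\alpha_N$, the claim follows.

We apply Green's formula to $\chi_t\,\Gamma$ and to mollifications of $S$. For small $t$ and a dimensional constant $c>0$, we get
\[
c\,S(0)\le\int_\Omega S\,\big(2\langle\nabla\Gamma,\nabla\chi_t\rangle+\Gamma\,\Delta\chi_t\big)\,dx\le C\int_{\Omega_t}\frac{S\,G}{d^2}\,dx\le C\int_{\Omega_t}\frac{G^a}{d^{2+\alpha}}\,dx.
\]
The last step uses $S\le C\,(G/d)^\alpha$ near the boundary. As $C$ does not depend on $t$, the integral must diverge.
\end{proof}

\begin{proof}[Proof of \eqref{local} for $q<2$]
By Lemma \ref{lm:green},
\[
k:=\sup\left\{\sigma\,:\,\int_\Omega G^a\,d^{-\sigma}\,dx<\infty\right\}\in[q,2+\alpha]=[q,2q-1].
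\]
For $\delta,\eps>0$, set
\[
w=\min\big\{d^{-k-\delta},\,\eps^{-1}d^{-k+\delta}\big\},\qquad M=\int_\Omega G^a\,w\,dx.
\]
Then $M$ is finite, and $M\to\infty$ as $\eps\to0$ with $\delta$ fixed. Moreover $d\,\nabla w=-\widetilde k\,w\,\nabla d$, for a function $\widetilde k$ such that $|\widetilde k-k|\le\delta$. We denote by $\mathbb{E}$ the average with respect to the probability measure $M^{-1}G^a\,w\,dx$.

The trial function is $v=(G^a\,w\,d^q)^{1/q}$. It satisfies
\[
q\,d\,\frac{\nabla v}{v}=a\,Y-(\widetilde k-q)\,\nabla d.
\]
Thus $v/d$ and $\nabla v$ are in $L^q(\Omega)$, and $\chi_tv\to v$ in $W^{1,q}(\Omega)$. By the Hardy and Jensen inequalities,
\begin{equation}\label{first}
q\,\h_q(\Omega)^{1/q}\le\Big(\mathbb{E}\,|a\,Y-(k-q)\nabla d|^2\Big)^{1/2}+\delta.
\end{equation}
Next, the vector field $Z=G^\alpha\,d^2\,w\,\nabla G$ is locally Lipschitz and $|Z|/d\in L^1(\Omega)$. Its divergence is
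\[
\operatorname{div}Z=G^a\,w\,\Big(\alpha\,|Y|^2-(\widetilde k-2)\langle Y,\nabla d\rangle\Big)-G^\alpha\,d^2\,w\,\phi.
\]
Testing with $\chi_t$ and letting $t\to0$, we see that its integral is zero. The integral of the last term is bounded uniformly in $\eps$. Therefore
\begin{equation}\label{second}
\limsup_{\eps\to0}\Big|\alpha\,\mathbb{E}|Y|^2-(k-2)\,\mathbb{E}\langle Y,\nabla d\rangle\Big|\le\delta\,\|Y\|_{L^\infty}.
\end{equation}
We let first $\eps\to0$ and then $\delta\to0$, along sequences for which $\mathbb{E}|Y|^2\to A$ and $\mathbb{E}\langle Y,\nabla d\rangle\to B$. By the Cauchy--Schwarz inequality, \eqref{second} and \eqref{first},
\[
B^2\le A,\qquad\alpha\,A=(k-2)\,B,\qquad q^2\,\h_q(\Omega)^{2/q}\le P:=a^2A-2a\,(k-q)\,B+(k-q)^2.
\]
It remains to prove that $P\le(q-1)^2$. Note that $0\le k-q\le q-1$.

If $k<2$, then for $\delta<2-k$ we have
\[
M\,\mathbb{E}|Y|^2\le C\int_\Omega G^{a-2}|\nabla G|^2\,dx,
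\]
so $A=0$. If $k=2$, then $A=0$ as well. In both cases $B=0$ and $P=(k-q)^2$.

If $k>2$, put $\sigma=(k-2)/\alpha\in(0,1]$. Then $A=\sigma B$ and $0\le B\le\sigma$. The quantity $P$ is now an affine function of $B$. Its values at the endpoints $B=0$ and $B=\sigma$ are
\[
(k-q)^2\qquad\mbox{ and }\qquad(a\,\sigma-k+q)^2=(\sigma+q-2)^2.
\]
Both are at most $(q-1)^2$, because $q>3/2$. This completes the proof of \eqref{local} and of Theorem \ref{teo:max}.
\end{proof}

\section{Construction of barriers in smooth sets}\label{sec:5}

From now on $0<s<1$ and $1<p<\infty$ are arbitrary, and $\Omega$ is a bounded open set of class $C^{1,\gamma}$. By decreasing $\gamma$, we assume that $\gamma<s$. The exterior cone condition gives $\kappa_{q,\Omega}\ge c\,d^{-q}$. Since $[u]^p_{s,p}\ge2\int_\Omega|u|^p\kappa_{q,\Omega}\,dx$, we have $\h_{s,p}(\Omega)>0$.

\subsection{Powers of a regularized distance}
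We apply Whitney's extension theorem \cite[Chapter VI, Section 2]{St} to the jet on $\partial\Omega$ with value $0$ and gradient equal to the inner normal. After a modification away from the boundary, we obtain a function $\rho\in C^{1,\gamma}(\R^N)\cap C^2(\Omega)$ such that $\{\rho>0\}=\Omega$ and, in $\Omega$,
\[
\frac dC\le\rho\le C\,d,\qquad\left|\frac\rho d-1\right|+\big||\nabla\rho|-1\big|\le C\,d^\gamma,\qquad|D^2\rho|\le C\,d^{\gamma-1}.
\]
We write $t_+^\beta$ for the function equal to $t^\beta$ for $t>0$ and to $0$ for $t\le0$. For $\beta_0\le\beta\le s$ we set $U_\beta=\rho_+^\beta$. In this range
\begin{equation}\label{range}
-1<\beta_0\,(p-1)\le\beta\,(p-1)\le q-s.
\end{equation}
In particular, $U_\beta\in L^{p-1}(\R^N)$.

If $\beta>\beta_0$, then $U_\beta\in\Wz(\Omega)$. Indeed, for $x\in\Omega$ we use $|\nabla U_\beta|\le C\,d^{\beta-1}$ when $|x-y|\le d(x)/2$, and argue in the same way with $x$ and $y$ exchanged. For the remaining pairs we use $|U_\beta(x)-U_\beta(y)|^p\le U_\beta(x)^p+U_\beta(y)^p$. This gives
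\[
[U_\beta]^p_{s,p}\le C\int_\Omega d^{\beta p-q}\,dx<\infty.
\]

\begin{lm}\label{lm:lambda}
There exists $c=c(N,s,p)>0$ such that
\[
\lambda(\beta)-\lambda(\beta')\ge c\,(\beta'-\beta)^{p+2},\qquad\mbox{ for }\beta_0\le\beta<\beta'\le s.
\]
\end{lm}
\begin{proof}
For fixed $0<t<1$, the numerator in \eqref{lambda} is absolutely continuous in $\beta$. Its derivative is
\[
-(p-1)\,|1-t^\beta|^{p-2}\,|\log t|\,t^\beta\,\big(t^{-p(\beta-\beta_0)}-1\big).
\]
This is non-positive for $\beta\ge\beta_0$. For $1/4\le t\le1/2$ it is at most $-c\,|\beta|^{p-2}(\beta-\beta_0)$. Since $|\beta|<1$, we get
\[
\lambda(\beta)-\lambda(\beta')\ge c\int_\beta^{\beta'}|b|^p\,(b-\beta_0)\,db\ge c'\,(\beta'-\beta)^{p+2}.\qedhere
\]
\end{proof}

The next proof straightens the boundary, as is done in \cite{IMS} for $\beta=s$.

\begin{prop}\label{prop:barrier}
There exist $r_0,C_0>0$ with the following property. For every $\beta\in[\beta_0,s]$, the function $U_\beta$ is a supersolution of \eqref{eq} in $\Omega_{r_0}$ with $\mu=\lambda(\beta)-C_0\,d^\gamma$. It is a subsolution in $\Omega_{r_0}$ with $\mu=\lambda(\beta)+C_0\,d^\gamma$.
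\end{prop}
\begin{proof}
Let $U=U_\beta$ and
\[
F_\eps(x)=2\int_{\{|\rho(y)-\rho(x)|>\eps\}}J_p(U(x)-U(y))\,K(x,y)\,dy.
\]
The truncation is symmetric in $x$ and $y$, and removes a neighborhood of the diagonal. Also, $U(x)=U(y)$ when $\rho(x)=\rho(y)$. So, for $\varphi\in C^\infty_0(\Omega)$,
\begin{equation}\label{weak}
\iint_{\R^N\times\R^N}J_p(U(x)-U(y))\,(\varphi(x)-\varphi(y))\,K\,dx\,dy=\lim_{\eps\to0}\int_\Omega F_\eps\,\varphi\,dx.
\end{equation}
Fix $x\in\Omega_{r_0}$ and write $d=d(x)$. Let $\xi=\nabla\rho(x)$ and $A(y)=\rho(x)+\langle\xi,y-x\rangle$. For small $r_0$ we have $1/2\le|\xi|\le2$. Take $\eta\in C^\infty_0(B_2(0))$ with $\eta=1$ on $B_1(0)$, and define
\[
T(y)=y+\eta\Big(\frac{y-x}{R}\Big)\,\frac{\rho(y)-A(y)}{|\xi|^2}\,\xi.
\]
We fix $R$ small, independently of $x$, so that $|DT-I|\le1/2$, and we take $r_0<R$. Then $T$ is a diffeomorphism of $\R^N$ which fixes $x$, and $A\circ T=\rho$ in $B_R(x)$. Moreover
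\[
|DT(y)-I|\le C\,\omega(|y-x|),\qquad\mbox{ where }\omega(r)=\min\{d^{\gamma-1}r,\,r^\gamma\}.
\]

In the definition of $F_\eps(x)$, we replace $\rho(y)$ by $A(T(y))$, both in the integrand and in the truncation. Only the region $|y-x|\ge R$ is affected. By \eqref{range} and $\gamma<s$, the error is at most
\[
C\,(1+U(x)^{p-1})\le C\,d^{\beta(p-1)-q+\gamma}.
\]
We then change variable $z=T(y)$. The new kernel differs from $K(x,z)$ by at most $C\,\omega(|z-x|)\,K(x,z)$. After a scaling and a rotation, the error made in replacing it by $K(x,z)$ is at most
\[
C\,d^{\beta(p-1)-q+\gamma}\int_{\R^N}\big|1-(1+z_N)_+^\beta\big|^{p-1}\,\frac{\min\{|z|,|z|^\gamma\}}{|z|^{N+q}}\,dz.
\]
This integral is bounded uniformly in $\beta$. Near the origin this holds because $p>q$. Elsewhere it follows from \eqref{range} and $\gamma<s$.

By \eqref{plane}, the term which is left equals
\[
2\,C_{N,q}\,|\xi|^q\int_{\{|t-\rho(x)|>\eps\}}\frac{J_p\big(\rho(x)^\beta-t_+^\beta\big)}{|t-\rho(x)|^{1+q}}\,dt.
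\]
According to \cite[Proposition 4.3]{BBZ}, as $\eps\to0$ this converges to $\lambda(\beta)\,|\xi|^q\rho(x)^{\beta(p-1)-q}$, locally uniformly in $x$. Finally, $|\xi|^q\rho(x)^{-q}=d^{-q}(1+O(d^\gamma))$. The conclusion follows from \eqref{weak}.
\end{proof}

\subsection{A comparison principle}

\begin{lm}\label{lm:super}
Let $D\subset\Omega$ be open and let $\mu\ge0$ be a constant. Let $v$ be a supersolution of \eqref{eq} in $D$, positive almost everywhere in $D$. Then for every non-negative $\psi\in\Wz(D)$,
\[
\mu\int_D\frac{\psi^p}{d^q}\,dx\le\iint_{\R^N\times\R^N}\mathcal{R}_v\psi\;K\,dx\,dy\le[\psi]^p_{s,p}.
\]
\end{lm}
\begin{proof}
Take non-negative $\psi_n\in C^\infty_0(D)$ converging to $\psi$ in $W^{s,p}(\R^N)$ and almost everywhere. Let $v_n=v+1/n$. Testing with $\psi_n^p\,v_n^{1-p}$, we get
\[
\mu\int_D\frac{\psi_n^p}{d^q}\left(\frac{v}{v_n}\right)^{p-1}dx+\iint\Big(|\psi_n(x)-\psi_n(y)|^p-\mathcal{R}_{v_n}\psi_n\Big)K\,dx\,dy\le[\psi_n]^p_{s,p}.
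\]
Both integrands are non-negative by \eqref{picone}, and Fatou's Lemma gives the result.
\end{proof}

\begin{prop}\label{prop:comparison}
Let $\mu\ge0$ be a constant and let $r>0$ be such that $\{d>r\}$ is not empty. Let $v,w\in\Wz(\Omega)$ be positive almost everywhere in $\Omega$. Suppose that $v$ is a supersolution and $w$ is a subsolution of \eqref{eq} in $\Omega_{5r}$. If $w\le v$ in $\Omega\setminus\Omega_r$, then $w\le v$ in $\Omega$.
\end{prop}
\begin{proof}
The functions $\psi=(w-v)_+$ and $\varphi=\psi^p/w^{p-1}$ are Lipschitz functions of the pair $(w,v)$. Hence they belong to $\Wz(\Omega)$. They are unchanged upon multiplication by $1-\chi_{4r}$, so they belong to $\Wz(\Omega_{5r})$. By density and Hardy's inequality, $\varphi$ is an admissible test function for $w$. Together with Lemma \ref{lm:super}, this gives
\[
\iint\mathcal{R}_w\psi\;K\,dx\,dy\le\mu\int_\Omega\frac{\psi^p}{d^q}\,dx\le\iint\mathcal{R}_v\psi\;K\,dx\,dy,
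\]
and all the integrals are finite. The two integrands agree if $x$ or $y$ lies outside $\Omega$. On $\Omega\times\Omega$ we have $\mathcal{R}_v\psi\le\mathcal{R}_w\psi$, by Lemma \ref{lm:mono}. The inequality is strict on $\{\psi>0\}\times\{d>r\}$. Therefore $\{\psi>0\}$ is negligible.
\end{proof}

\section{Existence and behaviour of extremals}\label{sec:6}

We recall some known facts. If $\h_{s,p}(\Omega)$ is attained, the normalized extremal is unique up to its sign. It can be taken positive almost everywhere in $\Omega$, and it solves \eqref{eq} with $\mu=\h_{s,p}(\Omega)$, see \cite[Lemma 3.2]{BBZ}. It is also bounded and bounded away from zero on compact subsets of $\Omega$. The upper bound is the local boundedness of weak solutions of $(-\Delta_p)^su=f(x,u)$ with $|f|\le C\,(1+|u|^{p-1})$, see \cite{Co}. The lower bound is the weak Harnack inequality for non-negative supersolutions of $(-\Delta_p)^su=0$, see \cite[Theorem 5.2]{IMS}.

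\begin{teo}\label{teo:gap}
Let $0<s<1$, $1<p<\infty$ and let $\Omega\subset\R^N$ be a bounded open set of class $C^{1,\gamma}$. Then $0<\h_{s,p}(\Omega)\le\h_{s,p}(\HH)$. The constant $\h_{s,p}(\Omega)$ is attained if and only if the second inequality is strict. In this case the positive extremal $u$ satisfies
\[
\frac1C\,d^{\overline\beta}\le u\le C\,d^{\overline\beta}\qquad\mbox{ in }\Omega,
\]
where $\overline\beta\in(\beta_0,s)$ is defined by $\lambda(\overline\beta)=\h_{s,p}(\Omega)$.
\end{teo}
\begin{proof}
Let $\h=\h_{s,p}(\Omega)$. Choose coordinates so that $0\in\partial\Omega$ and the inner normal at $0$ is $\mathbf{e}_N$. Then $d(\eps y)/\eps\to y_N$ uniformly on compact subsets of $\HH$. Using the trial functions $\varphi(x/\eps)$ with $\varphi\in C^\infty_0(\HH)$, we get $\h\le\h_{s,p}(\HH)$. Hence there is a unique $\overline\beta\in[\beta_0,s)$ such that $\lambda(\overline\beta)=\h$.
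\vskip.2cm\noindent
{\it Step 1: a gap gives an extremal.} Suppose that $\h<\mu<\h_{s,p}(\HH)$. By Proposition \ref{prop:barrier}, for small $r$ the function $U_{\beta_0}$ is a supersolution of \eqref{eq} in $\Omega_{2r}$ with this $\mu$. Lemma \ref{lm:super} gives
\begin{equation}\label{near}
\mu\int_\Omega\frac{|\psi|^p}{d^q}\,dx\le[\psi]^p_{s,p},\qquad\mbox{ for }\psi\in\Wz(\Omega_{2r}).
\end{equation}
Let $\{u_n\}$ be a normalized minimizing sequence. Up to a subsequence, it converges to some $u\in\Wz(\Omega)$ weakly, strongly in $L^p$ and almost everywhere. Put $z_n=u_n-u$ and $m=\int_\Omega|u|^pd^{-q}\,dx\le1$. By the Brezis--Lieb Lemma \cite{BL},
\[
\int_\Omega\frac{|z_n|^p}{d^q}\,dx\to1-m,\qquad[z_n]^p_{s,p}\to\h-[u]^p_{s,p}.
\]
We apply \eqref{near} to $(1-\chi_r)z_n$. We have $[(1-\chi_r)z_n]_{s,p}\le[z_n]_{s,p}+C_r\|z_n\|_{L^p}$, and $z_n\to0$ in $L^p$. In the limit we find
\[
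\mu\,(1-m)\le\h-[u]^p_{s,p}\le\h\,(1-m).
\]
Thus $m=1$ and $u$ is an extremal.
\vskip.2cm\noindent
{\it Step 2: lower bound for an extremal.} Let $u$ be a positive extremal. We do not assume that there is a gap. Fix $L>(p+2)/\gamma$ and set
\[
\beta_j=\overline\beta+2^{-j},\qquad r_j=2^{-Lj}.
\]
By Lemma \ref{lm:lambda}, for all large $j$ we have $\beta_j\le s$, $5r_j\le r_0$ and
\[
\lambda(\beta_j)+C_0\,(5r_j)^\gamma\le\h.
\]
So $U_{\beta_j}\in\Wz(\Omega)$ is a subsolution of \eqref{eq} in $\Omega_{5r_j}$, with $\mu=\h$. Proposition \ref{prop:comparison} yields
\[
b_j:=\operatorname*{ess\,inf}_{\Omega}\frac{u}{\rho^{\beta_j}}=\operatorname*{ess\,inf}_{\Omega\setminus\Omega_{r_j}}\frac{u}{\rho^{\beta_j}}>0.
\]
Using this identity for the index $j+1$, we obtain
\[
b_{j+1}=\operatorname*{ess\,inf}_{\Omega\setminus\Omega_{r_{j+1}}}\left(\frac{u}{\rho^{\beta_j}}\,\rho^{2^{-j-1}}\right)\ge b_j\left(\frac{r_{j+1}}{C}\right)^{2^{-j-1}}.
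\]
Since $\sum_j2^{-j}|\log r_j|<\infty$, the numbers $b_j$ stay bounded away from zero. Letting $j\to\infty$ in $u\ge b_j\,\rho^{\beta_j}$, we get $u\ge d^{\overline\beta}/C$.
\vskip.2cm\noindent
{\it Step 3: an extremal gives a gap.} If $\h=\h_{s,p}(\HH)$, then $\overline\beta=\beta_0$. Step 2 would then give
\[
\int_\Omega\frac{u^p}{d^q}\,dx\ge\frac1C\int_\Omega\frac{dx}{d}=\infty,
\]
which is impossible. Hence $\h<\h_{s,p}(\HH)$ and $\overline\beta>\beta_0$.
\vskip.2cm\noindent
{\it Step 4: upper bound for an extremal.} We now take $\beta_j=\overline\beta-2^{-j}$, which exceeds $\beta_0$ for large $j$. As in Step 2, $U_{\beta_j}$ is a supersolution in $\Omega_{5r_j}$ with $\mu=\h$. Proposition \ref{prop:comparison} yields
\[
B_j:=\operatorname*{ess\,sup}_{\Omega}\frac{u}{\rho^{\beta_j}}=\operatorname*{ess\,sup}_{\Omega\setminus\Omega_{r_j}}\frac{u}{\rho^{\beta_j}}<\infty,\qquad B_{j+1}\le B_j\left(\frac{C}{r_{j+1}}\right)^{2^{-j-1}}.
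\]
Thus the numbers $B_j$ are bounded, and $u\le C\,d^{\overline\beta}$.
\end{proof}

\appendix

\section{A counter-example in the borderline case $sp=1$}\label{app}

For $sp=1$ we have $\h_{s,p}(\mathbb{H}^2_+)=C_{2,1}\,\Lambda_{1/p,p}=4$, for every $p$. Thus the next result shows that Theorem \ref{teo:max} cannot hold for all $s$ and $p$. The chaining argument is of the kind used in \cite{KL}. The point is to keep track of the dependence on $p$.

\begin{prop}
Let $\Omega\subset\R^2$ be the von Koch snowflake domain. There exists $c>0$ such that
\[
\h_{1/p,p}(\Omega)\ge\frac{c}{p-1},\qquad\mbox{ for }1<p\le2.
\]
\end{prop}
\begin{proof}
All constants below are independent of $p$. We use two classical properties of $\Omega$. It is a uniform domain. Moreover, its boundary carries a measure $\sigma$ such that $\sigma(B_r(z))$ is comparable to $r^D$ for $z\in\partial\Omega$ and $r\le\operatorname{diam}\Omega$, where $D=\log4/\log3>1$.

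Take a Whitney decomposition of $\Omega$ into squares $Q$ with sides $\ell_Q$. Let $Q^*\subset\Omega$ be concentric enlargements by a fixed factor, with bounded overlap. For $u\in C^\infty_0(\Omega)$, let $u_Q$ be the average of $u$ on $Q^*$, and let $o_Q^p$ be the average of $|u-u_Q|^p$ on $Q^*$. The Poincar\'e inequality of Bourgain, Brezis and Mironescu \cite{BBM}, with $s=1/p$, gives
\[
\ell_Q\,o_Q^p\le C\,(1-s)\iint_{Q^*\times Q^*}\frac{|u(x)-u(y)|^p}{|x-y|^3}\,dx\,dy.
\]
Summing over $Q$, we get
\begin{equation}\label{bbm}
\sum_Q\ell_Q\,o_Q^p\le C\,(p-1)\,[u]^p_{1/p,p}.
\end{equation}

Let $S_Q=\{z\in\partial\Omega:\operatorname{dist}(z,Q)\le C_1\ell_Q\}$. For $C_1$ large, $\sigma(S_Q)$ is comparable to $\ell_Q^D$. Given $z\in S_Q$, join the center of $Q$ to $z$ by a uniform curve. Every Whitney square $Q'$ met by this curve satisfies
\begin{equation}\label{chain}
\ell_{Q'}\le C\,\ell_Q\qquad\mbox{ and }\qquad\operatorname{dist}(z,Q')\le C\,\ell_{Q'}.
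\end{equation}
Since $u$ vanishes near $z$, a telescoping sum gives $|u_Q|\le C\sum o_{Q'}$, where $Q'$ runs over the squares satisfying \eqref{chain}. There are boundedly many such squares of each size. With $\eps=(D-1)/2$, H\"older's inequality then yields
\[
|u_Q|^p\le C\sum_{Q'}\left(\frac{\ell_Q}{\ell_{Q'}}\right)^\eps o_{Q'}^p.
\]
We average over $z\in S_Q$. A given $Q'$ satisfies \eqref{chain} only for a set of points $z$ of measure at most $C\,\ell_{Q'}^D$. Hence
\[
\ell_Q\,|u_Q|^p\le C\sum_{Q'}\left(\frac{\ell_{Q'}}{\ell_Q}\right)^{\eps}\ell_{Q'}\,o_{Q'}^p,
\]
where now $Q'$ runs over the squares with $\ell_{Q'}+\operatorname{dist}(Q,Q')\le C\,\ell_Q$. For fixed $Q'$, boundedly many squares $Q$ of each size satisfy this condition. So we can sum over $Q$ and obtain
\[
\int_\Omega\frac{|u|^p}{d}\,dx\le C\sum_Q\ell_Q\,\big(|u_Q|^p+o_Q^p\big)\le C\sum_Q\ell_Q\,o_Q^p.
\]
We conclude by \eqref{bbm}.
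\end{proof}

\end{document}
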